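# A multiplicative formula for the universal R-matrix of every symmetrizable Kac–Moody algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damiani wrote the universal $R$-matrix of every quantum affine algebra as an ordered product of $q$-exponentials, one for each positive root counted with multiplicity. We prove such a formula for every symmetrizable Kac–Moody algebra, every convex order, and every $q$ that is not a root of unity, in characteristic zero. The root vectors give an orthogonal PBW basis and satisfy the Levendorskii–Soibelman relations. For generic $q$ they can be chosen to specialize to classical root vectors, and we give all factors attached to real and isotropic roots in closed form.

## 1. Introduction

### 1.1. Setting

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with positive part $\mathfrak n$, simple roots $\alpha_i$ ($i\in I$), positive roots $\Phi_+$ and Weyl group $W$. Put $Q_+=\bigoplus_i\mathbb N\alpha_i$. Fix an invariant form with $(\alpha_i,\alpha_i)=2d_i$, where $d_i\in\mathbb Z_{>0}$.

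Let $k$ be a field of characteristic $0$, let $q\in k^\times$ not be a root of unity, and put $q_i=q^{d_i}$. Let $U^+$ and $U^-$ be the halves of $U_q(\mathfrak g)$, generated by the $E_i$ and the $F_i$. For algebraic $q$ we mean the specialized quantum group of [T2]. We write $|x|$ for the degree of a homogeneous element $x$.

We follow the conventions of [D]. Thus $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$, and the Drinfeld pairing satisfies
$$\tau(x,yy')=\tau(\Delta x,y\otimes y'),\qquad \tau(E_i,F_j)=\frac{\delta_{ij}}{q_i^{-1}-q_i}.$$
The universal $R$-matrix is $R=\Theta\,\mathcal K$, where $\Theta\in\prod_\gamma U^+_\gamma\otimes U^-_{-\gamma}$ is the canonical element of $\tau$, and $\mathcal K$ acts by $q^{-(\lambda,\mu)}$ on tensors of weight $(\lambda,\mu)$ ([T1], [D, Theorem 7.1.1]).

Let $\omega:U^+\to U^-$ be the $k$-algebra isomorphism $E_i\mapsto F_i$. Define $r(x)=\sum x_1\otimes x_2$ on $U^+$ by $\Delta(x)=\sum x_1K_{|x_2|}\otimes x_2$. Put
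$$(n)_t=1+t+\dots+t^{n-1},\qquad (n)_t!=(1)_t\cdots(n)_t,\qquad \exp_t(z)=\sum_{n\ge0}\frac{z^n}{(n)_t!}.$$

A *ray* of $\Phi_+$ is a maximal set of mutually proportional roots. A *convex order* is a total order $\prec$ on the rays with the following property: if $\Sigma\subset\Phi_+$ is the union of an initial segment of rays, then the real cones spanned by $\Sigma$ and by $\Phi_+\setminus\Sigma$ meet only in $0$ (compare [TW]). The lexicographic order of the vectors $\alpha/\operatorname{ht}\alpha$ is an example in every type. Beck's orders, used in [D], are examples in affine type.

### 1.2. Previous results

In finite type, $\Theta$ is a product of $q$-exponentials by work of Rosso [Ro], Kirillov–Reshetikhin [KR] and Levendorskii–Soibelman [LS]. The untwisted affine case is due to Khoroshkin–Tolstoy [KT], Levendorskii–Soibelman–Stukopin [LSS] and Damiani [D98]. Damiani then treated all affine types, for Beck's orders [D, Theorems 7.3.3 and 7.6.1].

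Later, Ito [I] obtained the formula for arbitrary convex orders in untwisted affine type. Muthiah–Tingley [MT] constructed affine PBW bases for arbitrary convex orders. Angiono–Yamane [AY] proved the formula for finite-dimensional Nichols algebras of diagonal type.

Less is known in indefinite type:

- The braid group gives orthogonal monomials in the real root vectors attached to a reduced word [L, Chapter 38]. These do not span $U^+$.
- Kharchenko's theorem [Kh] gives PBW bases, but not orthogonality.
- Tingley [Ti] gives a formula of a different kind for the action of $R$ on integrable modules.
- Harder–Narasimhan and cuspidal decompositions [Re, TW] have one piece for each slope or ray, as do the slope factorizations of shuffle algebras [N]. They leave these pieces unresolved.

I know of no earlier factorization of $\Theta$ into $q$-exponentials for a Cartan matrix of indefinite type.

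### 1.3. New results

**Theorem A.** *Let $\mathfrak g,k,q$ be as above, and let $\prec$ be any convex order. There exist a totally ordered set $\mathcal A$ and elements $E_a\in U^+$ of degree $|a|\in\Phi_+$, for $a\in\mathcal A$, with the following properties. Put*
$$F_a=\omega(E_a),\qquad c_a=\tau(E_a,F_a),\qquad t_a=q^{(|a|,|a|)}.$$

1. *Each $\alpha\in\Phi_+$ equals $|a|$ for exactly $\operatorname{mult}\alpha$ indices $a$, and $|a|\prec|b|$ implies $a<b$.*

2. *All $c_a$ are nonzero. The increasing monomials $E^{\mathbf m}=\prod E_a^{m_a}$ and $F^{\mathbf m}=\prod F_a^{m_a}$ are bases of $U^+$ and $U^-$, and*
$$\tau(E^{\mathbf m},F^{\mathbf n})=\delta_{\mathbf m\mathbf n}\prod_a (m_a)_{t_a}!\;c_a^{m_a}.$$

3. *With the product taken in increasing order,*
$$\boxed{\,R=\prod_{a\in\mathcal A}\exp_{t_a}\!\Big(\frac{E_a\otimes F_a}{c_a}\Big)\cdot\mathcal K\,.}$$

4. *For an interval $S\subset\mathcal A$, the span $U^+_S$ of the increasing monomials in the $E_a$, $a\in S$, is a subalgebra. Moreover,*
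$$r(E_a)-E_a\otimes1-1\otimes E_a\in U^+_{>a}\otimes U^+_{<a},$$
$$E_bE_a-q^{(|a|,|b|)}E_aE_b\in U^+_{(a,b)}\qquad(a<b).$$

Let $\Theta_\rho$ be the product of the factors with $|a|$ in a given ray $\rho$. In our construction $\Theta_\rho$ depends only on $\rho$ and $\prec$.

Let $T_i$ be Lusztig's automorphism $T''_{i,1}$. Suppose that $w=s_{i_1}\cdots s_{i_l}$ is reduced and that $w^{-1}\rho\subset\Phi_+$. The positive roots $\gamma_p=s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}$ then lie outside $\rho$. Define
$$T_{w,\rho}=T_{i_1}^{\epsilon_1}\cdots T_{i_l}^{\epsilon_l},\qquad \epsilon_p=\begin{cases}+1&\text{if }\gamma_p\succ\rho,\\-1&\text{if }\gamma_p\prec\rho.\end{cases}$$

**Theorem B.** *Let $k=\mathbb C(q)$, with $q$ an indeterminate.*

1. *The $E_a$ can be chosen so that they specialize at $q=1$ to a basis of $\mathfrak n$.*

2. *If $\rho=\{w\alpha_j\}$ is a real ray and $T=T_{w,\rho}$, then*
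$$\Theta_\rho=\exp_{q_j^2}\big((q_j^{-1}-q_j)\,T(E_j)\otimes T(F_j)\big).$$

3. *Let $\rho$ be an isotropic ray. There exist an affine subdiagram $X=\{0\}\cup X_0$, labelled as in [D] and with null root $\delta$, and an element $w\in W$, such that $w\delta\in\rho$ and, for each $j\in X_0$, either $w\alpha_j$ is a positive root $\prec\rho$ or $-w\alpha_j$ is a positive root $\succ\rho$. For any such choice, with $T=T_{w,\rho}$,*
$$\Theta_\rho=\exp\Big(\sum_{n\ge1}\sum_{i,j}y^n_{ij}\;T(E_{(n\delta,i)})\otimes T(F_{(n\delta,j)})\Big).$$
*Here $E_{(n\delta,i)}$ and $F_{(n\delta,j)}$ are Damiani's imaginary root vectors for $X$, and $y^n$ is the inverse transpose of their Gram matrix, computed in [D, Proposition 7.3.2]. Her parameter is $q^d$, where $d=\gcd_{j\in X}d_j$.*

For affine $\mathfrak g$ and Beck's order, these formulas are those of [D, Theorem 7.3.3]. They also give an explicit $R$-matrix for every convex order in every twisted affine type. On rays of negative norm we do not claim a closed formula. There $E_a$ and $c_a$ are obtained by finitely many steps of linear algebra in each degree; §9 gives an example.

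### 1.4. Method

We first factor $U^+$ into one algebra for each ray. This is an algebraic form of the Harder–Narasimhan idea in [Re, TW, N], expressed through a version of the biorthogonal decompositions of [DKP]. We then show that each ray algebra is generated by orthogonal primitive elements.

The new step is to treat these elements as the simple root vectors of a finer grading, and to decompose again. Each repetition at least doubles the smallest unresolved height. In the limit only polynomial algebras in one variable remain.

## 2. Facts used

Put $\langle x,y\rangle=\tau(x,\omega y)$ for $x,y\in U^+$. In degree $\sum\nu_i\alpha_i$ this is $\prod(-q_i)^{-\nu_i}$ times Lusztig's form [L, 1.2.3]. It is symmetric, and $\langle x,yz\rangle=\langle r(x),y\otimes z\rangle$.

**(F1)** The form is nondegenerate, and $\sum_\gamma\dim U^+_\gamma\,e^\gamma=\prod_{\alpha\in\Phi_+}(1-e^\alpha)^{-\operatorname{mult}\alpha}$. See [L, §33.1] for generic $q$, and [T2] for every $q$ that is not a root of unity. In particular, $U^+$ is the free algebra on the $E_i$ modulo the radical of the form.

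**(F2)** Over $\mathbb Q(v)$, with $q=v$ an indeterminate, $\langle x,x\rangle\neq0$ for all homogeneous $x\ne0$. This follows from the almost orthonormality of the canonical basis [L, 14.2.3].

**(F3)** Let $q$ be an indeterminate, and put $M=(E_iU^+)^\perp$ and $M'=(U^+E_i)^\perp$. These are subalgebras, $U^+=\bigoplus_nE_i^nM=\bigoplus_nM'E_i^n$, and $T_i$ maps $M$ isomorphically onto $M'$ [L, §38.1]. For $x,y\in M_\nu$ and $n=(\nu,\alpha_i)/d_i$, [L, 38.2.1 and 37.2.4] give
$$\langle T_ix,T_iy\rangle=(-q_i)^n\langle x,y\rangle,\qquad T_i\omega(y)=(-q_i)^{-n}\omega T_i(y).$$
Hence $\tau(T_ix,T_i\omega y)=\tau(x,\omega y)$.

**(F4)** An imaginary ray consists of all positive integer multiples of one root [K, Proposition 5.5]. An isotropic root is $W$-conjugate to a multiple of the null root of an affine subdiagram [K, Proposition 5.7]. If $\rho$ is a ray of negative norm, then $\bigoplus_{\alpha\in\rho}\mathfrak g_\alpha$ is a free Lie algebra [K, Corollary 11.12].

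Theorem A uses only (F1) and (F2).

## 3. Splittings of self-dual algebras

Let $\Lambda=\mathbb N^{(J)}$ be the free commutative monoid on a finite or countable set $J$. Equip it with a symmetric biadditive $\mathbb Z$-valued form $(\,,)$ and an additive height $\operatorname{ht}:\Lambda\to\mathbb N$. We assume that the height is positive on $\Lambda\setminus0$ and has finite fibres.

A *self-dual algebra* is a $\Lambda$-graded algebra $H$, with $H_0=k$ and finite-dimensional components, together with:

- a graded algebra homomorphism $r:H\to H\otimes H$, where $(x\otimes y)(x'\otimes y')=q^{(|y|,|x'|)}xx'\otimes yy'$;
- a nondegenerate symmetric form for which distinct degrees are orthogonal, $\langle1,1\rangle=1$, and $\langle x,yz\rangle=\langle r(x),y\otimes z\rangle$.

By adjointness $r$ is coassociative, and its counit $\varepsilon$ is the projection to $H_0$. The algebra $U^+$ is self-dual. Reversing both product and coproduct preserves the axioms; this is what "by symmetry" means below. A subscript $+$ on a graded algebra denotes its part of nonzero degree.

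A *splitting* of $H$ is a pair $(A,B)$ of graded unital subalgebras such that
$$r(A)\subset H\otimes A,\qquad r(B)\subset B\otimes H,\qquad\langle A_+,B_+\rangle=0,\tag{1}$$
and such that multiplication $A\otimes B\to H$ is bijective.

**Lemma 1.** *If graded unital subalgebras $A,B$ satisfy (1), then*
$$\langle ab,a'b'\rangle=\langle a,a'\rangle\langle b,b'\rangle\qquad(a,a'\in A,\ b,b'\in B).$$
*For a splitting, the form is nondegenerate on $A$ and on $B$, and $A=(HB_+)^\perp$, $B=(A_+H)^\perp$.*

*Proof.* For $h\in H$, condition (1) gives $\langle hb,a'\rangle=\langle h\otimes b,r(a')\rangle=\varepsilon(b)\langle h,a'\rangle$. Similarly $\langle ah,b'\rangle=\varepsilon(a)\langle h,b'\rangle$. In the expansion
$$\langle ab,a'b'\rangle=\sum q^{(|a_2|,|b_1|)}\langle a_1b_1,a'\rangle\langle a_2b_2,b'\rangle$$
we may take $a_2\in A$ and $b_1\in B$, so the first claim follows. For a splitting it shows that $H=A\oplus AB_+$ is an orthogonal sum, and $AB_+=HB_+$. This proves the claims about $A$. Those about $B$ follow by symmetry. ∎

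For a submonoid $\Gamma\subset\Lambda$, put $H_\Gamma=\bigoplus_{\gamma\in\Gamma}H_\gamma$ and
$$A(\Gamma)=\{x:r(x)\in H\otimes H_\Gamma\},\qquad B(\Gamma)=\{x:r(x)\in H_\Gamma\otimes H\}.$$
These are graded subalgebras of $H_\Gamma$. Coassociativity gives $r(A(\Gamma))\subset H\otimes A(\Gamma)$ and $r(B(\Gamma))\subset B(\Gamma)\otimes H$.

**Lemma 2.** *Let $\theta:\Lambda\to\mathbb R$ be additive. Then $A_\theta=A(\{0\}\cup\{\theta<0\})$ and $B_\theta=B(\{\theta\ge0\})$ form a splitting.*

*Proof.* Write $A=A_\theta$ and $B=B_\theta$. Condition (1) holds, because $A_+$ and $B_+$ have no degree in common. We prove bijectivity in degree $\nu\neq0$ by induction on height. Put
$$D=\sum_{\beta+\gamma=\nu,\ \beta,\gamma\ne0}A_\beta B_\gamma .$$
By induction and Lemma 1, the form is nondegenerate on each $A_\beta$ and $B_\gamma$ in this sum. By Lemma 1 again, multiplication identifies $D$ with $\bigoplus A_\beta\otimes B_\gamma$, and the form is nondegenerate on $D$.

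Call $(\beta,\gamma)$ *admissible* if $\beta+\gamma=\nu$, $\gamma\ne0$ and $\theta(\beta)<0\le\theta(\gamma)$. We claim that $H_\beta H_\gamma\subset D$ for all admissible pairs.

Otherwise choose a counterexample with $(\theta(\gamma),\operatorname{ht}\gamma)$ lexicographically maximal. By induction, $H_\beta H_\gamma$ is spanned by products $(ab)(a'b')$ of homogeneous elements $a,a'\in A$ and $b,b'\in B$, with $|a|+|b|=\beta$ and $|a'|+|b'|=\gamma$.

- If $|a'|\ne0$, then $(\nu-|b'|,|b'|)$ is a larger admissible pair, so the product lies in $D$.
- If $|b|\neq0$, then $(|a|,\gamma+|b|)$ is a larger admissible pair, with the same conclusion.
- Otherwise the product lies in $A_\beta B_\gamma\subset D$.

This contradiction proves the claim.

Now let $x\in H_\nu$ be orthogonal to $D$. By the claim, $r(x)$ has no component of admissible bidegree. If $\theta(\nu)<0$, this says that $x\in A$. If $\theta(\nu)\ge0$, it says that $x\in B$. Conversely, $A_\nu$ and $B_\nu$ are orthogonal to $D$ by Lemma 1, and one of them is zero. Hence $H_\nu=D\oplus A_\nu\oplus B_\nu$. ∎

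Let $H^\theta$ be the part of $B_\theta$ in the degrees where $\theta=0$. The form is nondegenerate on $H^\theta$. For homogeneous $x$ with $\theta(|x|)=0$, we have
$$x\in H^\theta\iff \langle x,H_\beta H\rangle=0\ \text{ whenever }\theta(\beta)<0.\tag{2}$$

**Lemma 3.** *Let $(A,B)$ and $(A',B')$ be splittings with $A\subset A'$ and $B'\subset B$. Put $C=A'\cap B$. Then $A'=AC$ and $B=CB'$, and multiplication $A\otimes C\otimes B'\to H$ is an isometric isomorphism.*

*Proof.* Let $(a_i)$ and $(a_i^*)$ be dual homogeneous bases of $A$. Write $x\in A'$ as $\sum a_ib_i$ with $b_i\in B$. For $a\in A$, $b\in B$ and $b'\in B'_+$, Lemma 1 gives
$$\langle b_i,abb'\rangle=\varepsilon(a)\langle b_i,bb'\rangle=\varepsilon(a)\langle x,a_i^*bb'\rangle=0.$$
Thus $b_i\in(HB'_+)^\perp=A'$, which proves $A'=AC$. By symmetry $B=CB'$. The last assertion follows by applying Lemma 1 to both splittings. ∎

## 4. Decomposition along rays

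By induction on height, there are unique integers $m_\gamma$ such that
$$\operatorname{ch}H:=\sum_\gamma\dim H_\gamma\,e^\gamma=\prod_{\gamma\ne0}(1-e^\gamma)^{-m_\gamma}.$$
The same holds for any integer series with constant term $1$. If such a series is supported on a submonoid, so are its exponents.

Let $\Phi\subset\Lambda\setminus0$ contain every $\gamma$ with $m_\gamma\neq0$. Fix a convex order on $\Phi$, defined as in §1.1. By an *initial segment* of $\Phi$ we mean the union of an initial segment of rays.

For an initial segment $\Sigma$ and an integer $N$, there is an additive $\theta$ which, in heights $\le N$, is negative on $\Sigma$ and positive on $\Phi\setminus\Sigma$. Otherwise Gordan's theorem of the alternative would give a nonzero common point of the two cones.

Call $\theta$ *adapted to $(\rho,N)$* if it vanishes on the ray $\rho$ and, in heights $\leq N$, is negative on $\{\alpha\prec\rho\}$ and positive on $\{\alpha\succ\rho\}$. Such a $\theta$ exists. Indeed, enlarge $N$ so that $\rho$ has an element of height $\le N$, and take a suitable positive combination of the functionals for the segments $\{\alpha\prec\rho\}$ and $\{\alpha\preceq\rho\}$.

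**Lemma 4.** *For each initial segment $\Sigma$, the algebras $A_\Sigma=A(\mathbb N\Sigma)$ and $B_\Sigma=B(\mathbb N(\Phi\setminus\Sigma))$ form a splitting, and $\operatorname{ch}A_\Sigma=\prod_{\alpha\in\Sigma}(1-e^\alpha)^{-m_\alpha}$. If, in heights $\le N$, a functional $\theta$ is negative on $\Sigma$ and nonnegative on $\Phi\setminus\Sigma$, then $(A_\Sigma,B_\Sigma)=(A_\theta,B_\theta)$ in heights $\le N$.*

*Proof.* Take such a $\theta$. Lemma 2 gives $\operatorname{ch}A_\theta\cdot\operatorname{ch}B_\theta=\operatorname{ch}H$. By uniqueness of exponents,
$$\operatorname{ch}A_\theta=\prod_{\theta(\gamma)<0}(1-e^\gamma)^{-m_\gamma},$$
and $\operatorname{ch}B_\theta$ is the product of the remaining factors.

In heights $\le N$ it follows that $A_\theta\subset H_{\mathbb N\Sigma}$. Since $r(A_\theta)\subset H\otimes A_\theta$, we get $A_\theta\subset A_\Sigma$ in those heights. The reverse inclusion in those heights is immediate from the definitions. The same argument applies to $B$. Since $N$ is arbitrary, the lemma follows. ∎

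Fix a ray $\rho$. Let $(A,B)$ and $(A',B')$ be the splittings for $\{\alpha\prec\rho\}$ and $\{\alpha\preceq\rho\}$. Define the *ray algebra*
$$C=C_\rho=A'\cap B.$$
Lemmas 3 and 4 give
$$\operatorname{ch}C_\rho=\prod_{\alpha\in\rho}(1-e^\alpha)^{-m_\alpha}.\tag{3}$$

Let $\theta$ be adapted to $(\rho,N)$, and work in heights $\le N$. Then $\theta$ is negative on the degrees of $A_+$ and positive on those of $B'_+$. So $C$ is exactly the part of $A'=AC$, and also of $B=CB'$, on which $\theta=0$. In particular,
$$C_\rho=H^\theta\quad\text{in heights}\le N.\tag{4}$$
It also follows that the projection $p:A'\to C$, $ac\mapsto\varepsilon(a)c$, is an algebra homomorphism.

For $c\in C$ we have $r(c)\in B\otimes A'$, and the values of $\theta$ on the two degrees of each term add up to $0$. Therefore
$$r_\rho(c):=(\mathrm{id}\otimes p)\,r(c)$$
lies in $C\otimes C$. It is the sum of the components of $r(c)$ whose two degrees both lie on the line spanned by $\rho$. So $r_\rho$ is an algebra homomorphism adjoint to the multiplication of $C$. The form is nondegenerate on $C$ by Lemma 3. Thus **$(C_\rho,r_\rho)$ is again a self-dual algebra.**

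**Lemma 5.** *If $(A_0,B_0)$ is a splitting of $(C,r_\rho)$, then $(AA_0,B_0B')$ is a splitting of $H$.*

*Proof.* Consider the algebra homomorphism $\lambda=(\mathrm{id}\otimes p)r:A'\to H\otimes C$. For $a\in A$ and $c\in C$ we have $\lambda(a)=a\otimes1$, and hence $\lambda(ac)=(a\otimes1)r_\rho(c)$. We claim that
$$AA_0=\{x\in A':\lambda(x)\in H\otimes A_0\}.\tag{5}$$
The inclusion $\subset$ is clear. Conversely, write $x=\sum a_ic_i$ with $a_i\in A$ linearly independent and $c_i\in C$. Applying the map $ac\mapsto\varepsilon(c)a$ to the first factor of $\lambda(x)$ gives $\sum a_i\otimes c_i$. So $\lambda(x)\in H\otimes A_0$ forces $c_i\in A_0$.

By (5), $AA_0$ is a subalgebra. For $x\in AA_0$ we have $r(x)\in H\otimes A'$ and
$$(\mathrm{id}\otimes\lambda)r(x)=(r\otimes\mathrm{id})\lambda(x)\in H\otimes H\otimes A_0.$$
By (5) again, $r(x)\in H\otimes AA_0$.

By symmetry, $B_0B'$ is a subalgebra with $r(B_0B')\subset B_0B'\otimes H$. Finally, multiplication $A\otimes A_0\otimes B_0\otimes B'\to H$ is an isometric isomorphism by Lemmas 1 and 3. This gives the remaining two conditions. ∎

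A *factorization* of $H$ is a totally ordered family $(K_s)_{s\in S}$ of graded subalgebras such that:

- for each $N$, only finitely many $K_s$ have nonconstant elements of height $\le N$;
- ordered multiplication $\bigotimes_sK_s\to H$ is an isometric isomorphism, the tensor product being restricted so that almost all entries are $1$;
- for each initial segment $S'\subset S$, the ordered products over $S'$ and over $S\setminus S'$ form a splitting.

**Proposition 6.** *The ray algebras form a factorization of $H$. Replacing each ray algebra by a factorization of it again gives a factorization of $H$.*

*Proof.* Only finitely many rays have an element of height $\le N$. Applying Lemmas 3 and 4 to them in order proves the first assertion in heights $\le N$, and hence in all heights.

After the replacement, ordered multiplication is still an isometric isomorphism. A cut of the new index set either falls between ray algebras or passes through exactly one of them. Lemma 4 handles the first case, and Lemma 5 handles the second. ∎

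## 5. Primitive generators of ray algebras

For a self-dual algebra $C$, let $P$ be its space of primitive elements, that is, of those $x$ with coproduct $x\otimes1+1\otimes x$. By adjointness, $P$ is the orthogonal complement of $C_+^2$ in $C_+$. So the condition
$$P\cap C_+^2=0\tag{P}$$
is equivalent to $C_+=P\oplus C_+^2$. It implies that $P$ generates $C$ and that the form is nondegenerate on $P$.

The next lemma is a rigidity statement of a known kind; compare [AM], and the use of the full twist in [F]. We include a short proof.

**Lemma 7.** *Suppose that the nonzero degrees of $C$ are mutually proportional and have nonzero norm. Then (P) holds, and $C$ is the free algebra on $P$.*

*Proof.* Since $C$ is connected and graded, the identity has a convolution inverse $S$, the braided antipode. It satisfies $S(xy)=q^{(|x|,|y|)}S(y)S(x)$, and $S=-1$ on $P$. For homogeneous primitive elements $x_1,\dots,x_n$ we therefore have
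$$S^2(x_1\cdots x_n)=q^{e}\,x_1\cdots x_n,\qquad e=2\sum_{i<j}(|x_i|,|x_j|).\tag{6}$$
The summands of $e$ are nonzero and have the same sign. So $q^e\neq1$ when $n\ge2$.

Assume inductively that $P$ generates $C$ in heights $<h$. In height $h$, the space $C_+^2$ is then spanned by products as in (6) with $n\ge2$. Hence $S^2-1$ is invertible on that space, while it vanishes on $P$. This proves (P) in height $h$ and completes the induction.

Let $\widetilde C$ be the free algebra on a homogeneous basis of $P$, with these generators declared primitive. The surjection $\widetilde C\to C$ respects coproducts. A nonzero homogeneous element of minimal height in its kernel would be primitive, and hence fixed by $S^2$. By (6) in $\widetilde C$, it would be a linear combination of generators. This is impossible. ∎

For isotropic rays we start from a positivity argument, as in [SV], and then specialize.

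**Lemma 8.** *If $\rho$ is an isotropic ray of $\Phi_+$, then the ray algebra $C_\rho$ of $U^+$ is the symmetric algebra on $P$. In particular, (P) holds.*

*Proof.* The twist is trivial on $\rho$, so $C=C_\rho$ is an ordinary graded Hopf algebra. We first show that it is commutative.

Over $\mathbb Q(v)$, an element of $P\cap C_+^2$ is orthogonal to itself, so (F2) gives (P). The commutator of two primitive elements lies in $P\cap C_+^2$, so it vanishes. Hence $C$ is commutative. By extension of scalars, so is the ray algebra $C^{\rm gen}$ over $k(v)$.

Let $\mathcal O=k[v]_{(v-q)}$, and let $L$ be the $\mathcal O$-subalgebra generated by the $E_i$ in the algebra $U^+$ over $k(v)$. Its components are free $\mathcal O$-modules of finite rank. The form is $\mathcal O$-valued on words in the $E_i$. So a relation among words in $L$ specializes at $v=q$ to an element of the radical of the specialized form. This gives a surjection $L/(v-q)L\to U^+$ compatible with $r$. It is bijective by (F1).

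In each degree, $C^{\rm gen}\cap L$ is a direct summand of $L$. Its reduction therefore has character (3). The reduction lies in $C$, because $C^{\rm gen}$ and $C$ are defined by the vanishing of the same homogeneous components of $r$. By (3) it equals $C$. Hence $C$ is commutative.

By self-duality $C$ is also cocommutative. The Milnor–Moore theorem now gives $C=\operatorname{Sym}(P)$. ∎

**Lemma 9 (regrading).** *Suppose that $C$ satisfies (P). Choose a homogeneous orthogonal basis $(x_j)_{j\in J'}$ of $P$. Give $\mathbb N^{(J')}$ the form and height pulled back along $j\mapsto|x_j|$. Then $C$, with the same product, coproduct and form, is a self-dual $\mathbb N^{(J')}$-graded algebra in which $x_j$ has degree $j$.*

*Proof.* Such a basis exists because the form on $P$ is symmetric and $\operatorname{char}k\ne2$. The element $x_j$ is orthogonal to every word in the generators except the one-letter word $x_j$.

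For a word $u$, the coproduct $r(u)$ is a linear combination of tensors of complementary subwords. Using $\langle u,x_ju'\rangle=\langle r(u),x_j\otimes u'\rangle$ and induction on length, we see that two words are orthogonal unless one is a rearrangement of the other.

So the spans of the words of each given content are mutually orthogonal. They span $C$, and their sum is direct because the form is nondegenerate. This defines the grading. The product and coproduct clearly respect it. ∎

## 6. Proof of Theorem A

### 6.1. A tree of algebras

A *node* is a self-dual $\mathbb N^{(J)}$-graded algebra $K$ generated by nonzero primitive elements $x_j$ of degree $j$, for $j\in J$. It is a *leaf* if $|J|=1$. We build an ordered tree of nodes whose top node is $U^+$.

Let $K$ be a node that is not a leaf. For the top node use $\Phi=\Phi_+$ with the given convex order; this is allowed by (F1). For any other node, enumerate $J$ and use $\Phi=\mathbb N^{(J)}\setminus0$, ordered lexicographically by $\gamma/\operatorname{ht}\gamma$. This order is convex, because a convex combination of finitely many vectors lies lexicographically between the least and the greatest of them.

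The *children* of $K$ are its ray algebras $C_\rho\ne k$, in the order of their rays. We make them into nodes as follows.

- If $\rho$ contains a basis vector $j$, then $C_\rho$ contains $x_j$ and is supported on $\mathbb Nj$. So $C_\rho=k[x_j]$, which is a leaf.
- Otherwise we regrade $C_\rho$ by Lemma 9.

We must check (P) in the second case. For children of $U^+$ it holds by Lemmas 7 and 8. Below a non-isotropic ray of $\Phi_+$, all nonzero degrees have nonzero norm, so Lemma 7 applies. The node of an isotropic ray has character $\prod_j(1-e^j)^{-1}$ by Lemma 8. By (3), all its children are then of the first kind.

Every node is a $Q_+$-graded subalgebra of $U^+$, with the form and height inherited from $U^+$.

### 6.2. The leaves form a factorization

Let $\mathcal F_d$ consist of the nodes at depth $d$ and the leaves at smaller depth, in the left-to-right order of the tree. Then $\mathcal F_d$ is a factorization of $U^+$. To see this, prove the analogous statement for the subtree below every node, by induction on $d$. The case $d=0$ is trivial, and the inductive step is Proposition 6. Here we use that a splitting for a finer grading is also a splitting for a coarser one.

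Suppose that all generators of a node have height $\ge h$. Every nonzero degree of a child of the second kind involves at least two generators, so it has height $\ge2h$. Consequently, **a node at depth $d$ that is not a leaf has no nonconstant element of height $<2^d$.**

Fix $N$, and take $d$ with $2^d>N$. The members of $\mathcal F_d$ with nonconstant elements of height $\le N$ are then exactly the leaves of the whole tree whose generator has height $\le N$. A cut of the set of all leaves induces a cut of this finite set, which extends to a cut of $\mathcal F_d$. The axioms of a factorization can be checked in bounded height. Hence the ordered set $\mathcal A$ of all leaves is a factorization of $U^+$.

Let $E_a$ be the generator of the leaf $a$.

### 6.3. Parts 1–3

The element $E_a$ is primitive in the self-dual algebra $k[E_a]$, and $c_a=\langle E_a,E_a\rangle\ne0$ by nondegeneracy. In that algebra, the coefficient of $E_a^{n-1}\otimes E_a$ in the coproduct of $E_a^n$ is $(n)_{t_a}$. Hence
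$$\langle E_a^n,E_a^n\rangle=(n)_{t_a}!\,c_a^n.$$
This is nonzero, since $\operatorname{char}k=0$ and $t_a$ is either $1$ or not a root of unity. As $\bigotimes_ak[E_a]\to U^+$ is an isometric isomorphism, part 2 follows.

Part 2 gives $\operatorname{ch}U^+=\prod_a(1-e^{|a|})^{-1}$. Comparison with (F1) gives the count in part 1. The statement about the order holds by construction.

Part 2 also gives
$$\Theta=\sum_{\mathbf m}\frac{E^{\mathbf m}\otimes F^{\mathbf m}}{\prod_a(m_a)_{t_a}!\,c_a^{m_a}}=\prod_a\exp_{t_a}\Big(\frac{E_a\otimes F_a}{c_a}\Big),$$
where only finitely many factors contribute in each degree. This proves part 3. In the same way, $\Theta_\rho$ is the canonical element of $\tau$ on $C_\rho\times\omega(C_\rho)$. It therefore depends only on $\rho$ and $\prec$.

### 6.4. Part 4

The spaces $U^+_S$ for initial and final segments $S$ belong to splittings, so they are subalgebras. Taking intersections gives the claim for all intervals.

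The splitting property gives $r(E_a)\in U^+_{\ge a}\otimes U^+_{\le a}$. In every term other than $E_a\otimes1$ and $1\otimes E_a$, both factors have smaller height than $E_a$, so neither involves $E_a$. This proves the coproduct formula.

Now let $a<b$, and put
$$z=E_bE_a-q^{(|a|,|b|)}E_aE_b\in U^+_{[a,b]},\qquad \partial=(\langle E_a,\cdot\rangle\otimes\mathrm{id})\circ r.$$
We have
$$r(E_a)\in E_a\otimes1+U^+_{>a}\otimes U^+,\qquad r(E_b)\in U^+_{>a}\otimes U^+,$$
and $U^+_{>a}$ is a subalgebra orthogonal to $E_a$. So only the term $E_a\otimes1$ of $r(E_a)$ contributes to $\partial(E_aE_b)$ and $\partial(E_bE_a)$. For degree reasons it must be multiplied by the term $1\otimes E_b$ of $r(E_b)$. Hence
$$\partial(E_aE_b)=c_aE_b,\qquad \partial(E_bE_a)=q^{(|a|,|b|)}c_aE_b.$$
Thus $\partial z=0$, that is, $z\perp E_aU^+$. By symmetry, $z\perp U^+E_b$.

An increasing monomial in $U^+_{[a,b]}$ that involves $E_a$ or $E_b$ lies in one of these two spaces. By orthogonality, its coefficient in $z$ is zero. So $z\in U^+_{(a,b)}$. ∎

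## 7. The classical limit: proof of Theorem B(1)

Let $\mathcal O=\mathbb C[q]_{(q-1)}$, and let $L\subset U^+$ be the $\mathcal O$-algebra generated by the $E_i$. The algebra $L/(q-1)L$ satisfies the Serre relations and has the character of $U(\mathfrak n)$. So it equals $U(\mathfrak n)$, by the Gabber–Kac theorem.

For a graded subspace $V\subset U^+$, put $V_{\mathcal O}=V\cap L$, and let $\overline V$ be its image in $U(\mathfrak n)$. In each degree $V_{\mathcal O}$ is a direct summand of $L$, so $\operatorname{ch}\overline V=\operatorname{ch}V$.

We choose the generators of the nodes inductively so that:

$(*)$ *the generators $x_j$ of $K$ lie in $L$, they generate $K_{\mathcal O}$ over $\mathcal O$, and $\overline{x}_j\in\mathfrak n$.*

This holds for $U^+$. Suppose that it holds for $K$. Then $K_{\mathcal O}$ and $\overline K$ inherit the fine grading of $K$. We have $\overline K=U(\mathfrak k)$, where $\mathfrak k\subset\mathfrak n$ is the Lie algebra generated by the $\overline x_j$. The coproduct of $K$ preserves $K_{\mathcal O}$ and reduces to the usual coproduct. By the classical PBW theorem, $\dim\mathfrak k_\gamma$ is the exponent $m_\gamma$ of $\operatorname{ch}K$.

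Let $C=C_\rho$ be a child of $K$, let $c\in C_{\mathcal O}$, and take $\theta$ adapted to $(\rho,N)$ with $N$ large. In the coproduct of $c$ in $K$, left factors have $\theta\ge0$ and right factors have $\theta\le0$. The reduction of this coproduct is a symmetric tensor, so only terms with $\theta=0$ survive. It therefore equals the reduction of $r_\rho(c)\in C_{\mathcal O}\otimes C_{\mathcal O}$.

Thus $\overline C$ is a graded Hopf subalgebra of $U(\mathfrak k)$, and $\overline C=U(\mathfrak c)$ for a graded Lie subalgebra $\mathfrak c\subset\mathfrak k$. By (3),
$$\mathfrak c=\bigoplus_{\gamma\in\rho}\mathfrak k_\gamma.\tag{7}$$

A symmetric form on a lattice over a discrete valuation ring containing $1/2$ can be diagonalized. So we may choose the orthogonal basis of $P\subset C$ to be an $\mathcal O$-basis of $P_{\mathcal O}$. Its reduction consists of primitive elements, so $\overline P\subset\mathfrak c$. By Nakayama's lemma, $(*)$ holds for $C$ once we show that $\overline P$ generates $\overline C$.

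If the degrees of $C$ lie over a real or isotropic ray of $\Phi_+$, then $C=\operatorname{Sym}(P)$ by (3) and Lemmas 7 and 8. Comparing characters gives $\overline P=\mathfrak c$, as required.

Otherwise $\mathfrak c$ is a graded subalgebra of a free Lie algebra, by (F4). By the Shirshov–Witt theorem it is free on homogeneous generators. So $C$ and $\overline C$ are free graded algebras with the same character, and they have equally many generators in each degree. For $D=C_+^2$, the inclusion $(\overline C_+)^2\subset\overline D$ is therefore an equality.

The antipode $S$ of $C$ preserves $C_{\mathcal O}$ and reduces to an involution. So $(S^2-1)/(q-1)$ acts on $C_{\mathcal O}$. It vanishes on $P$. By (6), it preserves $D$, and its eigenvalues there have the form $(q^e-1)/(q-1)$ with $e\neq0$. These are units of $\mathcal O$. The reduced operator is thus zero on $\overline P$ and invertible on $\overline D$. Hence $\overline P\cap\overline D=0$, and counting dimensions gives $\overline C_+=\overline P\oplus(\overline C_+)^2$. So $\overline P$ generates $\overline C$, which completes the induction.

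By (7), the Lie algebra of a node is the direct sum, as a vector space, of the Lie algebras of its children. Iterating, and using the height estimate of §6.2, we get $\mathfrak n=\bigoplus_a\mathbb C\,\overline E_a$. ∎

## 8. Real and isotropic rays: proof of Theorem B(2) and B(3)

Write $U^\theta=(U^+)^\theta$. Let $\Theta^\theta$ be the canonical element of $\tau$ on $U^\theta\times\omega(U^\theta)$. The next lemma is an analogue of the compatibility of reflection functors with stability; compare [BKT].

**Lemma 10.** *If $\theta(\alpha_i)<0$, then $T_i(U^\theta)=U^{\theta\circ s_i}$ and $(T_i\otimes T_i)\Theta^\theta=\Theta^{\theta\circ s_i}$.*

*Proof.* Use the notation of (F3). Let $x$ be homogeneous with $\theta(|x|)=0$. We claim that
$$x\in U^\theta\iff x\in M\ \text{ and }\ \langle x,M_\beta M\rangle=0\text{ whenever }\theta(\beta)<0.$$
The forward implication follows from (2). For the converse, recall that $U^+=\bigoplus_nE_i^nM$. If $\theta(\beta)<0$, then $\theta(\beta+n\alpha_i)<0$ and
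$$U^+_\beta E_i^nM\subset U^+_{\beta+n\alpha_i}M\subset E_iU^++M_{\beta+n\alpha_i}M.$$
The element $x$ is orthogonal to the right side, so $x\in U^\theta$ by (2).

The functional $\theta'=\theta\circ s_i$ is positive on $\alpha_i$. By symmetry, a homogeneous $x'$ with $\theta'(|x'|)=0$ lies in $U^{\theta'}$ exactly when $x'\in M'$ and $\langle x',M'M'_\gamma\rangle=0$ whenever $\theta'(\gamma)>0$. The last condition is equivalent to $\langle x',M'_\beta M'\rangle=0$ whenever $\theta'(\beta)<0$.

By (F3), $T_i$ carries the first description to the second. The assertion about canonical elements also follows from (F3). ∎

Let $\rho$, $w$ and $T=T_{w,\rho}$ be as in §1.3. Take $\theta$ adapted to $(\rho,N)$, with $N\ge\operatorname{ht}\gamma_p$ for all $p$. Put $\theta_p=\theta\circ s_{i_1}\cdots s_{i_p}$. Then $\theta_{p-1}(\alpha_{i_p})=\theta(\gamma_p)$ has sign $\epsilon_p$.

Apply Lemma 10 to $\theta_{p-1}$ if $\epsilon_p=-1$, and to $\theta_p$ if $\epsilon_p=+1$. In both cases $U^{\theta_{p-1}}=T_{i_p}^{\epsilon_p}U^{\theta_p}$, and likewise for the canonical elements. Hence
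$$U^\theta=T(U^{\theta\circ w}),\qquad\Theta^\theta=(T\otimes T)\,\Theta^{\theta\circ w}.\tag{8}$$
By (4), $\Theta_\rho=\Theta^\theta$ in heights $\le N$, and $N$ may be taken arbitrarily large.

**Real rays.** If $\rho=\{w\alpha_j\}$, then the component of $U^{\theta\circ w}$ of degree $n\alpha_j$ is $kE_j^n$. In these degrees the canonical element is $\exp_{q_j^2}\big((q_j^{-1}-q_j)E_j\otimes F_j\big)$. So (8) proves B(2).

**Isotropic rays.** By (F4), there are an affine subdiagram $X$ and $w_1\in W$ with $w_1\delta\in\rho$. Take $\theta$ adapted to $(\rho,N)$ with $N$ large. Then $\theta\circ w_1$ is nonzero on every root of the finite root system of $X_0$. So some $u$ in the Weyl group of $X_0$ satisfies $\theta(w_1u\alpha_j)<0$ for all $j\in X_0$. Since $u\delta=\delta$, the element $w=w_1u$ has the required properties.

Now fix any such $w$, take $\theta$ adapted to $(\rho,N)$ with $N$ large, and put $\theta'=\theta\circ w$. Then $\theta'(\delta)=0$, and $\theta'(\alpha_j)<0$ for $j\in X_0$. We use three results of [D] for the affine diagram $X$.

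- The $E_{(n\delta,i)}$ freely generate a polynomial algebra $Z$, with $\operatorname{mult}(n\delta)$ generators in degree $n\delta$ (Theorems 5.3.2 and 6.2.2).
- In $r(E_{(n\delta,i)})-E_{(n\delta,i)}\otimes1-1\otimes E_{(n\delta,i)}$, the degree of each right factor is a nonempty sum of roots $m\delta+\alpha$ with $0\ne\alpha\in\sum_{j\in X_0}\mathbb N\alpha_j$ (Proposition 7.1.5(1)).
- Let $\Omega$ be the anti-isomorphism with $E_i\mapsto F_i$ and $q\mapsto q^{-1}$, so that $F_{(n\delta,j)}=\Omega(E_{(n\delta,j)})$. The canonical element of $\tau$ on $Z\times\Omega(Z)$ is $\exp\big(\sum y^n_{ij}E_{(n\delta,i)}\otimes F_{(n\delta,j)}\big)$ (Proposition 7.1.5(3), Remark 7.1.7 and Lemma 7.3.1).

The second result gives $Z\subset U^{\theta'}$. By the first result, (3), (4), (8) and the $W$-invariance of multiplicities, the spaces $Z_{n\delta}$ and $U^{\theta'}_{n\delta}$ have the same dimension when $\operatorname{ht}(nw\delta)\le N$. So they are equal for these $n$.

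It remains to check that $\Omega(U^{\theta'})=\omega(U^{\theta'})$. The involution $\varphi=\omega^{-1}\Omega$ of $U^+$ reverses words in the $E_i$ and inverts $q$. Up to a factor depending only on the degree, the pairing of two words is a sum over the matchings of their equal letters. Each matching contributes $q^s$, where $s$ is the sum of the $(\alpha_i,\alpha_j)$ over its inverted pairs. Reversing one word exchanges inverted and non-inverted pairs.

Consequently, for homogeneous $x$ and a word $u$, the scalar $\langle\varphi x,u\rangle$ is a nonzero multiple of $\langle x,u\rangle|_{q\mapsto q^{-1}}$. By (2), $U^{\theta'}$ is defined by orthogonality to certain words. So it is $\varphi$-stable.

The third result and (8) now prove B(3). ∎

## 9. An example

Take $\mathfrak g$ of rank two with $(\alpha_i,\alpha_i)=2$ and $(\alpha_1,\alpha_2)=-m$, where $m\ge3$. Order the rays by slope, with $\alpha_1\prec\alpha_2$. Let $\rho$ be the ray of $\nu=\alpha_1+\alpha_2$, which has negative norm. Put
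$$t=q^{4-2m},\quad\kappa=(q^{-1}-q)^{-1},\quad f=1-q^{-2m},\quad g=(1+q^2)(1-q^{2-2m}),$$
$$x=E_2E_1-q^{-m}E_1E_2,\qquad u=xE_1-q^{2-m}E_1x,\qquad y=E_2u-q^{2-2m}uE_2.$$
Expanding the coproducts gives
$$r(x)=x\otimes1+1\otimes x+f\,E_2\otimes E_1,$$
$$r(u)=u\otimes1+1\otimes u+g\,x\otimes E_1+f(1-q^{2-2m})\,E_2\otimes E_1^2.$$
It follows that $x,y\in C_\rho$, and that
$$r_\rho(y)=y\otimes1+1\otimes y+gq^{2-m}\,x\otimes x,\qquad\langle x,x\rangle=f\kappa^2,\qquad\langle y,y\rangle=fg^2\kappa^4.$$

In particular, the iterated $q$-commutator $y$ is not orthogonal to $x^2$. The root vectors of Theorem A in degrees $\nu$ and $2\nu$ are, up to scalars, $x$ and
$$z=y-\frac{gq^{2-m}}{1+t}\,x^2,\qquad\text{with}\qquad\langle z,z\rangle=fg^2\kappa^4\,\frac{1+q^{4-4m}}{1+t}.$$

Unlike affine imaginary root vectors, $x$ and $z$ do not commute. If $x$ precedes $z$, the next level of the tree places between them the root vector $zx-t^2xz$. It has degree $3\nu$ and norm $(1-t^4)\langle x,x\rangle\langle z,z\rangle$.
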